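\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\embdim}{emb.dim}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
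\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bX}{\mathbf X}

\begin{document}

\title{Cotangent complexes on the arc space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E18; Secondary 13D03, 14A30, 14M10.}
\keywords{Arc spaces, jet schemes, cotangent complex, Poincar\'e series}

\begin{abstract}
We determine the schemes of finite type over a field for which the formula of de Fernex and Docampo for the differentials on the arc space extends to the cotangent complex. In every characteristic, they are the local complete intersections whose jet schemes have the expected dimension. On jet schemes we settle the question at every point. On the arc space of a local complete intersection we measure the failure of the formula by log discrepancies.
\end{abstract}

\maketitle

\section{Introduction}

Arc spaces and jet schemes entered singularity theory through their topology, in the work of Nash, Denef--Loeser and Musta\c t\u a \cite{Nas95,DL99,Mus01}. Their scheme structure is described to first order by a formula of de Fernex and Docampo. Let $X=\Spec A$ be a scheme of finite type over a field $k$. For $n\in\mathbb N\cup\{\infty\}$, let $X_n=\Spec A_n$ be its $n$-th jet scheme, or its arc space if $n=\infty$. Theorems A and B of \cite{dFD20} state that
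\begin{equation}\label{eq:dFD}
\Omega_{A_n/k}\simeq\Omega_{A/k}\otimes_A\cP_n,
\qquad \cP_n=\bigoplus_{j=0}^nA_nt^{-j}\subset A_n(\!(t)\!)/tA_n[[t]],
\end{equation}
where $A$ acts on $\cP_n$ through the universal jet or arc. This isomorphism is the degree zero part of a natural map of cotangent complexes
\[
\Theta_n\colon \LL_{A/k}\otimes_A^{\mathbf L}\cP_n\longrightarrow \LL_{A_n/k},
\]
whose construction is local on $X$. We determine when $\Theta_n$ is a quasi-isomorphism.

The closest earlier work is that of Docampo, Miller and Overton-Walker \cite{DMO26}. They construct derived schemes $\bX_n$ with truncation $X_n$, prove the analogue of \eqref{eq:dFD} on $\bX_n$, and deduce that it holds on $X_n$ exactly when $\bX_n$ is classical. \emph{Assuming} that $X$ is a local complete intersection (lci), they show that a derived jet scheme is classical exactly when $X_n$ has the expected dimension. They ask what can be said beyond the lci case. We show that the lci condition is forced.

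Define the \emph{amplitude} of a point $\alpha\in X_n$ by
\[
\amp(\alpha):=\sup\{\,i\mid \pi_i(\cO_{\bX_n,\alpha})\neq0\,\}.
\]
The map $\Theta_n$ is a quasi-isomorphism at $\alpha$ if and only if $\amp(\alpha)=0$.

\begin{introtheorem}[Cotangent complexes on arc spaces]\label{thA}
Let $X$ be a connected scheme of finite type over a field. The following are equivalent:
\begin{enumerate}
\item $\Theta_\infty$ is a quasi-isomorphism;
\item $\Theta_n$ is a quasi-isomorphism for every finite $n$;
\item every constant arc has finite amplitude;
\item $X$ is lci and $\dim X_n=(n+1)\dim X$ for every finite $n$.
\end{enumerate}
\end{introtheorem}

The field is arbitrary, and $X$ need not be reduced. For a normal complex variety, condition (4) says that $X$ is lci with log canonical singularities \cite[Theorem~1.3]{EM04}. By (3), a derived arc space is either classical or has infinitely many nonzero homotopy sheaves.

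For jet schemes we compute the amplitude at every point. If $n$ is finite and $\alpha\in X_n$ is centered at $\alpha(0)\in X$, its \emph{excess} is
\[
\ex(\alpha):=\dim_\alpha X_n-(n+1)\dim_{\alpha(0)}X .
\]

\begin{introtheorem}[Cotangent complexes on jet schemes]\label{thB}
Let $X$ be a scheme of finite type over a field, let $1\le n<\infty$, and let $\alpha\in X_n$. Then
\[
\amp(\alpha)=\begin{cases}\ex(\alpha)&\text{if $X$ is lci at $\alpha(0)$,}\\ \infty&\text{otherwise.}\end{cases}
\]
\end{introtheorem}

The first case follows quickly from \cite{DMO26}, and the content of the theorem is the second. It cannot be detected by dimensions. For instance, the variety of $2\times3$ matrices of rank at most one has all its jet schemes of the expected dimension. Yet for each finite $n\geq1$ the map $\Theta_n$ fails to be a quasi-isomorphism at every jet centered at the origin.

The first case of Theorem~\ref{thB} passes to the limit, although the local rings involved are no longer Noetherian.

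\begin{introtheorem}[Amplitude at an arc]\label{thC}
Let $X$ be a scheme of finite type over a field, and let $\alpha\in X_\infty$ have truncations $\alpha_n\in X_n$. If $X$ is lci at $\alpha(0)$, then
\[
\amp(\alpha)=\sup_n\,\ex(\alpha_n)=\lim_{n\to\infty}\ex(\alpha_n).
\]
\end{introtheorem}

Together with the embedding dimension formula of \cite{dFD20}, this gives an expression involving only the classical arc space.

\begin{introtheorem}[Amplitude and log discrepancies]\label{thD}
Let $X$ be an lci variety over a perfect field, and let $\alpha\in X_\infty\setminus(\Sing X)_\infty$. Then
\[
\amp(\alpha)=\max_{\beta}\big(\ord_\beta(\Jac_X)-\embdim(\cO_{X_\infty,\beta})\big),
\]
where $\beta$ ranges over the arcs whose closure contains $\alpha$.
\end{introtheorem}

If $X$ is normal and $\beta$ is the maximal divisorial arc of a valuation $q\ord_E$, the term in the maximum is $-q$ times the log discrepancy of $E$.

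One pointwise case is left open. If $X$ is not lci at a point $x$, we prove that the constant arc at $x$ has infinite amplitude, which suffices for Theorem~\ref{thA}. We expect the same for every arc centered at $x$, but we do not prove it.

The proofs compare the growth of Poincar\'e series. For Theorem~\ref{thB} the main geometric step is that the space of $n$-jets with fixed center is a degeneration of the space of $(n-1)$-jets. We combine it with a version, valid in all characteristics, of the mapping theorem of F\'elix and Halperin \cite{FH82}. For Theorem~\ref{thA} we show that a bounded derived arc space of a non-lci scheme would produce Poincar\'e series with singularities of arbitrarily high order.

The results are located as follows. Theorem~\ref{thB} is proved in Section~\ref{s:jets} and Theorem~\ref{thC} in Section~\ref{s:lci}. Theorem~\ref{thA} is proved in Section~\ref{s:constant}, using the estimates of Section~\ref{s:growth}. Theorem~\ref{thD} is proved in Section~\ref{s:discr}.

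\section{Conventions}

Throughout, $X$ is a scheme of finite type over a field $k$. For a point $z$ of a $k$-scheme $Z$ of finite type, $\dim_zZ$ is the largest dimension of an irreducible component containing $z$.

An animated ring is a simplicial commutative ring up to weak equivalence. Tensor products and symmetric powers of modules and animated rings are derived, and we write $\pi_i$ also for the homology of a complex. A \emph{local algebra} is an animated $k$-algebra $B$ such that $\pi_0B$ is Noetherian and local with residue field $k$, and each $\pi_iB$ is a finitely generated $\pi_0B$-module. A $B$-module is \emph{finite} if it is connective with finitely generated homotopy groups, and \emph{bounded} if only finitely many of these are nonzero. We put $\Sigma B:=k\otimes_Bk$, and denote by $K_B$ the Koszul complex of $B$ on a minimal set of generators of the maximal ideal of $\pi_0B$.

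For a module or graded vector space $M$ with terms $\pi_iM$ of finite length, put $|M|:=\sum_i\ell(\pi_iM)s^i$. For a finite $B$-module $M$, the Poincar\'e series are
\[
P^B_M:=|M\otimes_Bk|,\qquad P^B:=P^B_k=|\Sigma B|.
\]
The radius of convergence of $P^B$ is denoted by $\rho_B$. The symbol $\preceq$ means coefficientwise inequality. The symbol $\le$ compares values, possibly infinite, at real $s\ge0$. The letter $C$ denotes positive constants independent of $s$, which may change from one occurrence to the next.

If numbers $z_i\in[0,1]$ have finite sum $S\ge2w$, then choosing the factors one at a time shows that
\begin{equation}\label{eq:elem}
\sum_{i_1<\dots<i_w}z_{i_1}\cdots z_{i_w}\ \ge\ \frac{S(S-1)\cdots(S-w+1)}{w!}\ \ge\ \frac{(S/2)^w}{w!}.
\end{equation}

\section{Generalities on derived arcs and jets}

All constructions are local, so let $X=\Spec A$. Choose a free simplicial resolution $Q_\bullet\to A$ whose terms are polynomial rings in finitely many variables. For $Q=k[x_1,\dots,x_N]$ let
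\[
J_nQ=k[D_jx_i\mid 1\le i\le N,\ 0\le j\le n]
\]
be its algebra of jets, where $(D_j)$ is the universal Hasse--Schmidt derivation. Then $\bX_n=\Spec\bA_n$ with $\bA_n:=J_nQ_\bullet$. We use the following results, stated in \cite[\S1]{DMO26}.
\begin{itemize}
\item The construction globalizes, $\pi_0\bA_n=A_n$, and $\bA_\infty=\varinjlim\bA_n$.
\item If the Koszul complex of $Q$ on $f_1,\dots,f_r$ resolves $A$, then $\bA_n$ is the Koszul complex of $J_nQ$ on the elements $D_jf_i$ with $0\le j\le n$.
\item There is a natural equivalence $\LL_{\bA_n/k}\simeq\LL_{A/k}\otimes_A\bigoplus_{j=0}^n\bA_nt^{-j}$.
\end{itemize}
By the last item, $\LL_{\bA_n/k}\otimes_{\bA_n}A_n\simeq\LL_{A/k}\otimes_A\cP_n$. We define $\Theta_n$ to be the canonical map from this complex to $\LL_{A_n/k}$. For finite $n$ the terms of $\bA_n$ are Noetherian, so each $\pi_i\bA_n$ is a finitely generated $A_n$-module.

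The criterion of \cite{DMO26} holds pointwise.

\begin{lemma}\label{l:theta}
The map $\Theta_n$ is a quasi-isomorphism at $\alpha$ if and only if $\amp(\alpha)=0$.
\end{lemma}

\begin{proof}
Let $B=\cO_{\bX_n,\alpha}$. The stalk of the cone of $\Theta_n$ is $\LL_{\pi_0B/B}$, which vanishes if $B$ is discrete. If $i\ge1$ is least with $\pi_iB\ne0$, then $\pi_{i+1}\LL_{\pi_0B/B}\simeq\pi_iB$ by the Hurewicz theorem \cite[\S25.3.6]{Lur18}.
\end{proof}

\begin{remark}\label{r:base}
The formation of $\bX_n$ commutes with extension of $k$. By faithful flatness, such an extension preserves amplitudes. It also preserves excesses, and the validity or failure of the lci property at a point. So when studying a given $\alpha$ we may assume that $k$ is algebraically closed and that $\alpha$ is $k$-rational.
\end{remark}

Giving $D_jf$ weight $j$ defines a grading $\bA_\infty=\bigoplus_{w\ge0}\bA_\infty(w)$ with $\bA_\infty(0)=A$.

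\begin{lemma}\label{l:weights}
For $w\ge1$, the $A$-module $\bA_\infty(w)$ has a finite filtration whose smallest term is $\Sym^w\LL_{A/k}$. The other successive quotients have the form
\[
\bigotimes_{j}\Sym^{l_j}\LL_{A/k}\qquad\text{with}\qquad \sum_j jl_j=w,\quad \sum_jl_j<w .
\]
In particular $\bA_\infty(1)\simeq\LL_{A/k}$.
\end{lemma}

\begin{proof}
Let $Q$ be a polynomial ring and $I\subset J_\infty Q$ the ideal of elements of positive weight. By the Leibniz rule, $df\mapsto D_jf$ identifies $\Omega_{Q/k}$ with the weight $j$ part of $I/I^2$, for each $j\geq1$. Moreover $I^l/I^{l+1}=\Sym^l_Q(I/I^2)$. These identifications are natural in $Q$. Take the weight $w$ part of the $I$-adic filtration and apply it to $Q_\bullet$.
\end{proof}

\section{Poincar\'e series}

In this section and the next, $k$ is algebraically closed. The first lemma is standard.

\begin{lemma}\label{l:basic}
Let $B$ be a local algebra, and let $M$ and $N$ be finite $B$-modules.
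\begin{enumerate}
\item If the groups $\pi_iM$ have finite length, then $|M\otimes_BN|\preceq|M|\,P^B_N$.
\item $P^B_M\preceq|M\otimes_BK_B|\,P^B$, and $|M\otimes_BK_B|$ is a polynomial if $M$ is bounded.
\item If $B'\to B$ is a map of local algebras with fiber $F=k\otimes_{B'}B$, then
\[
P^B\preceq P^{B'}P^F\qquad\text{and}\qquad P^F\preceq P^BP^{\Sigma B'}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), refine the Postnikov filtration of $M$ so that its quotients are shifts of $k$. For (2), the homotopy groups of $M\otimes_BK_B$ are killed by the maximal ideal and $P^B_M\preceq P^B_{M\otimes K_B}$, so (1) applies. For (3), we have $k\otimes_BF\simeq\Sigma B'$ and therefore $\Sigma B\simeq\Sigma B'\otimes_Fk$. Now (1) gives the first inequality. The second is the first applied to $B\to F$.
\end{proof}

The next lemma adapts an argument of Anick \cite{Ani82} to animated rings.

\begin{lemma}\label{l:anick}
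If $B$ is a bounded local algebra, then $\rho_B>0$. If moreover $\rho_B<\infty$, then $P^B(\rho_B)=\infty$.
\end{lemma}

\begin{proof}
Write $P^B=\sum b_is^i$. Let $K_B$ have homotopy of total length $c$, lying in degrees $[0,a]$. A minimal cell model of the $B$-module $k$ has $b_i$ cells of dimension $i$. Let $S_m$ be its $(m-1)$-skeleton and $M_m$ the cone of $S_m\to k$.

The module $M_m$ has no cells of dimension less than $m$, and $S_m\otimes_BK_B$ has no homotopy above degree $m-1+a$. So for large $m$ the series $\epsilon_m:=|M_m\otimes_BK_B|$ is supported in degrees $[m,m+a]$. Its coefficients are at most $c(b_m+\dots+b_{m+a})$. Lemma~\ref{l:basic}(2) applied to $M_m$ gives $P^B\preceq\sum_{i<m}b_is^i+\epsilon_mP^B$, and therefore
\[
P^B\preceq\frac{\sum_{i<m}b_is^i}{1-\epsilon_m}.
\]
Thus $\rho_B>0$. If $P^B(\rho_B)$ were finite, we would have $\epsilon_m(\rho_B)<1$ for large $m$. Then $P^B$ would converge beyond $\rho_B$.
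\end{proof}

For a variable $x$ of degree $|x|\geq1$, let $k\langle x\rangle$ denote $k[x]/(x^2)$ if $|x|$ is odd. If $|x|$ is even, let it denote $k[x]$ in characteristic zero and $k[x]/(x^p)$ in characteristic $p$. We call a graded algebra \emph{free} if it is a tensor product of such algebras, with finitely many generators in each degree.

These are the free objects among the graded-commutative algebras in which odd elements have square zero and, in characteristic $p$, elements of positive degree have $p$-th power zero. The homotopy of every animated $k$-algebra satisfies these identities, since it is strictly graded-commutative and has divided powers. By the theorem of Hopf and Borel \cite[\S7]{MM65}, a connected Hopf algebra of finite type which satisfies them is free. This applies to $\pi_*\Sigma B$ for a local algebra $B$, and to $\pi_*\Sym W$ for a graded vector space $W$ of finite type in positive degrees.

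\begin{lemma}\label{l:susp}
Fix $0<s_0<1$.
\begin{enumerate}
\item If $F$ is a local algebra and $\pi_*F$ is free, then there are $C$ and $0<\theta<1$ such that $P^F\le C\,|F|^\theta$ on $[0,s_0]$.
\item There is $C$ such that $\log|\Sym(k[i])|\le Cs^i$ on $[0,s_0]$ for all $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a generator of $\pi_*F$, and put $z=s^{|x|}$. The series of $\Tor^{k\langle x\rangle}(k,k)$, graded by total degree, is one of
\[
\frac1{1-sz},\qquad 1+sz,\qquad \frac{1+sz}{1-s^2z^p}.
\]
Each is at most $1/(1-sz)$. Moreover $-\log(1-sz)\le sz/(1-z)$, while $\log|k\langle x\rangle|\ge\log(1+z)\ge z/(1+z)$. The K\"unneth spectral sequence $\Tor^{\pi_*F}(k,k)\Rightarrow\pi_*\Sigma F$ now gives
\begin{equation}\label{eq:susp}
\log P^F\le\sum_x s\,\frac{1+s^{|x|}}{1-s^{|x|}}\,\log|k\langle x\rangle| .
\end{equation}
Given $\theta\in(s_0,1)$, all but finitely many of the coefficients in this sum are at most $\theta$ on $[0,s_0]$. This proves (1).

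For (2), put $\phi_i=\log|\Sym(k[i])|$, so that $\phi_1=\log(1+s)\le s$. We have $\Sigma\Sym(k[i])=\Sym(k[i+1])$, and the generators of $\pi_*\Sym(k[i])$ have degree at least $i$. By \eqref{eq:susp},
\[
\phi_{i+1}\le s\,\frac{1+s_0^i}{1-s_0^i}\,\phi_i .
\]
The product of the fractions over all $i$ converges, and (2) follows.
\end{proof}

\section{Fibers of bounded algebras}

For a map $B'\to B$ with fiber $F$, Lemma~\ref{l:basic}(1) gives $P^{B'}=|F\otimes_Bk|\preceq|F|\,P^B$. When $B$ is bounded and $\pi_*F$ is free, this inequality can almost be reversed. The statement is modeled on the mapping theorem and the bound on Gottlieb groups in \cite{FH82}.

\begin{proposition}\label{p:mapping}
Let $B'\to B$ be a map of local algebras with fiber $F$. Assume that $B$ is bounded and that $\pi_*F$ is free. Then there is a series $g$ with nonnegative coefficients, convergent on $[0,1)$, such that
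\[
|F|\,P^B\preceq g\,P^{B'} .
\]
\end{proposition}

\begin{proof}
Let $\cH=\pi_*\Sigma B'$, and let $\delta\colon\pi_*F\to\cH$ be induced by $F\to F\otimes_Bk=\Sigma B'$.

We first show that $\ker\delta$ is nilpotent. As $B$ is bounded, $K_B$ has a filtration of finite length $c$ whose quotients are shifts of $k$. So $F\otimes_BK_B$ has a filtration of length $c$ whose quotients are shifts of $\Sigma B'$, and its homotopy is killed by $(\ker\delta)^c$. The elements defining $K_B$ vanish in $\pi_0F=k$, so $F$ is a direct summand of $F\otimes_BK_B$. Hence $(\ker\delta)^c=0$.

The coproduct $\Delta$ of $\cH$ comes from inserting a middle factor $k$ in $k\otimes_{B'}k$. The same can be done in $F=k\otimes_{B'}B$, compatibly with $\delta$. Thus $\Delta\delta$ takes values in $\cH\otimes\delta(\pi_*F)$. List the free generators $x_1,x_2,\dots$ of $\pi_*F$ in order of nondecreasing degree. Let $G_i\subset\cH$ be the subalgebra generated by $\delta x_1,\dots,\delta x_i$, and let $G_i^+$ be its augmentation ideal. For degree reasons,
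\begin{equation}\label{eq:coprod}
\Delta(\delta x_{i+1})\in\delta x_{i+1}\otimes1+1\otimes\delta x_{i+1}+\cH\otimes G_i^+ .
\end{equation}
It follows that $\cH_i:=\cH/G_i^+\cH$ is a quotient Hopf algebra, and that $G_i$ is contained in
\[
G_i':=\{h\in\cH\mid \Delta h=h\otimes1\text{ in }\cH\otimes\cH_i\}.
\]
By \cite[Theorem~4.7]{MM65} we have $|\cH|=|G_i'|\,|\cH_i|$. On the other hand, lifts of a basis of $\cH_i$ generate $\cH$ as a $G_i$-module. Hence $G_i=G_i'$, and $\cH$ is a free $G_i$-module.

Consider the image of $\delta x_{i+1}$ in $\cH_i$, which is primitive by \eqref{eq:coprod}. If it is zero, then \eqref{eq:coprod} shows that $\delta x_{i+1}\in G_i'=G_i$. Subtracting from $x_{i+1}$ a polynomial in the previous generators, we can arrange that $\delta x_{i+1}=0$. If it is nonzero, then it generates a Hopf subalgebra isomorphic to $k\langle x_{i+1}\rangle$, over which $\cH_i$ is a free module \cite[Theorem~4.4]{MM65}. In this case $|G_{i+1}|=|G_i|\,|k\langle x_{i+1}\rangle|$.

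We obtain $\pi_*F=E\otimes G$, where $E$ and $G$ are generated by the generators of the first and second kind. Here $\delta(E^+)=0$, and $\cH$ is a free $G$-module. Since $(E^+)^c=0$, the algebra $E$ has fewer than $c$ generators. The K\"unneth spectral sequence for $\Sigma B=k\otimes_F\Sigma B'$ starts with
\[
\Tor^{E\otimes G}(k,\cH)\simeq\Tor^E(k,k)\otimes\cH/G^+\cH .
\]
Therefore $|G|\,P^B\preceq|\Tor^E(k,k)|\,P^{B'}$. We take $g=|E|\,|\Tor^E(k,k)|$, which is a finite product of series convergent on $[0,1)$.
\end{proof}

\section{The local ring at a jet}\label{s:jets}

Let $1\le n<\infty$. For the next two lemmas and the proposition, $k$ is algebraically closed and $\alpha\colon A\to k[t]/(t^{n+1})$ is a rational jet centered at $x$. Put
\[
B_j=\cO_{\bX_j,\alpha_j}\quad(0\le j\le n),\qquad R=B_0=\cO_{X,x},\qquad V=\LL_{R/k}\otimes_Rk .
\]

\begin{lemma}\label{l:fiber}
For $1\le j\le n$, the fiber of $B_{j-1}\to B_j$ is the localization of $\Sym V$ at the origin.
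\end{lemma}

\begin{proof}
Let $Q$ be a term of $Q_\bullet$. The map $J_{j-1}Q\to J_jQ$ is flat, and its fiber represents the lifts of $\alpha_{j-1}$ to a $j$-jet. These are the maps $\alpha_j+t^j\partial$, where $\partial$ is a derivation of $Q$ at $x$. So the fiber is $\Sym(\Omega_{Q/k}\otimes_Qk)$, naturally in $Q$.
\end{proof}

\begin{lemma}\label{l:degen}
Let $F_0=k\otimes_RB_n$. Then $P^{B_{n-1}}\preceq P^{F_0}$.
\end{lemma}

\begin{proof}
Put $\Lambda=k[t]/(t^{n+1})$. Let $Q=k[x_1,\dots,x_N]$ be a term of $Q_\bullet$, and let $I$ be the kernel of $\alpha\colon Q\otimes\Lambda\to\Lambda$. The extended Rees algebra
\[
\mathcal R=(Q\otimes\Lambda)[\lambda,\lambda^{-1}I]=\Lambda[\lambda][y_1,\dots,y_N],\qquad y_i=\lambda^{-1}(x_i-\alpha(x_i)),
\]
is functorial in $Q$, and so is its augmentation $y_i\mapsto0$. Let $u$ be a new variable. The functor
\[
D\longmapsto\{\,\Lambda\text{-algebra maps }\psi\colon\mathcal R\to D[t]/(t^n)\text{ with }\psi(\lambda)=u+t\,\}
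\]
on $k[u]$-algebras $D$ is represented by an augmented polynomial ring $W(Q)$ over $k[u]$. Its variables are the $nN$ coefficients of the $\psi(y_i)$.

If $u$ is invertible in $D$, then so is $u+t$, and $\psi$ is the same as a map $Q\to D[t]/(t^n)$. If $u=0$ in $D$, then $\psi$ is the same as a map $Q\to D[t]/(t^{n+1})$ congruent to $\alpha$ modulo $t$, namely
\[
f\longmapsto\alpha(f)+t\,\psi\big(\lambda^{-1}(f-\alpha(f))\big).
\]
So, naturally in $Q$, the generic fiber of $W(Q)$ is $J_{n-1}Q\otimes k(u)$ and its fiber at $u=0$ is $k\otimes_QJ_nQ$. The augmentations are $\alpha_{n-1}$ and $\alpha$.

The simplicial ring $W=W(Q_\bullet)$ has Noetherian terms, flat over $k[u]$. Hence $M=k[u]\otimes_Wk[u]$ has finitely generated homotopy groups over $k[u]$, and
\[
P^{B_{n-1}}=\sum_i\dim_{k(u)}\pi_i(M\otimes_{k[u]}k(u))\,s^i\ \preceq\ \sum_i\dim_k\pi_i(M\otimes_{k[u]}k)\,s^i=P^{F_0}.\qedhere
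\]
\end{proof}

Taking $n=1$ in these two lemmas gives
\begin{equation}\label{eq:quillen}
P^R\preceq|\Sym(V[1])|,
\end{equation}
which also follows from Quillen's fundamental spectral sequence. We need a theorem of Avramov \cite[\S8.2]{Avr98}:
\begin{equation}\label{eq:avramov}
\text{if $R$ is not a complete intersection, then }\rho_R<1 .
\end{equation}

\begin{proposition}\label{p:jets}
If $R$ is not a complete intersection, then $B_n$ is not bounded.
\end{proposition}

\begin{proof}
Suppose that $B_n$ is bounded. Write $V=V_0\oplus V_{\ge1}$, and put $e=\dim V_0$ and $F=\Sym(V_{\ge1})$. Then $|\Sym(V[1])|=(1+s)^eP^F$. By \eqref{eq:quillen}, Lemma~\ref{l:fiber} and Lemma~\ref{l:basic}(3),
\begin{equation}\label{eq:upper}
P^R\preceq(1+s)^eP^F\qquad\text{and}\qquad P^{B_n}\preceq\big((1+s)^eP^F\big)^{n+1}.
\end{equation}

Let $B'$ be the localization of $B_{n-1}[y_1,\dots,y_e]$ at the origin of the closed fiber. Map it to $B_n$ by sending the $y_i$ to lifts of a basis of $V_0$. By Lemma~\ref{l:fiber}, the fiber of $B'\to B_n$ is $F$. Also $P^{B'}=(1+s)^eP^{B_{n-1}}$. We apply in turn Proposition~\ref{p:mapping}, Lemma~\ref{l:degen}, and Lemma~\ref{l:basic}(3) for $R\to B_n$. This gives
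\begin{equation}\label{eq:chain}
|F|\,P^{B_n}\preceq g\,P^{B_{n-1}}\preceq g\,P^{F_0}\preceq g\,P^{B_n}P^{\Sigma R}
\end{equation}
for a series $g$ convergent on $[0,1)$.

Let $\rho=\min(\rho_R,\rho_{B_n})$. By Lemma~\ref{l:anick} and \eqref{eq:avramov} we have $0<\rho<1$. On $[0,\rho)$ we can cancel $P^{B_n}$ in \eqref{eq:chain}. Apply Lemma~\ref{l:susp}(1) to $\Sigma R$, then \eqref{eq:upper}, then Lemma~\ref{l:susp}(1) to $F$. For some $\theta<1$ we get
\[
|F|\le C\,P^{\Sigma R}\le C\,(P^R)^\theta\le C\,(P^F)^\theta\le C\,|F|^{\theta^2}\qquad\text{on }[0,\rho).
\]
The first two inequalities show that $|F|$ is finite on $[0,\rho)$, so the whole chain shows that it is bounded there. Then $P^F$ is bounded on $[0,\rho)$, and by \eqref{eq:upper} so are $P^R$ and $P^{B_n}$. But one of the last two diverges at $\rho$, by Lemma~\ref{l:anick}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
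The second case follows from Remark~\ref{r:base} and Proposition~\ref{p:jets}. In the first case, we may shrink $X$ and assume that it has pure dimension $N-r$ and is cut out in $\mathbb A^N$ by $f_1,\dots,f_r$. Then $\cO_{\bX_n,\alpha}$ is the Koszul complex of the regular local ring $\cO_{\mathbb A^N_n,\alpha}$ on $(n+1)r$ elements. These generate an ideal $I$ of height $(n+1)N-\dim_\alpha X_n$. By depth sensitivity \cite[Theorem~1.6.17]{BH98},
\begin{equation}\label{eq:koszul}
\amp(\alpha)=(n+1)r-\hgt I=\ex(\alpha).\qedhere
\end{equation}
\end{proof}

\section{Arcs on complete intersections}\label{s:lci}

At an arc we have a Koszul complex on infinitely many elements, and homology classes could die in the limit. To rule out a drop in amplitude we use big Cohen--Macaulay modules, as in the classical proofs of the intersection theorems.

\begin{lemma}\label{l:bigCM}
Let $(O,\mathfrak m)$ be a regular local ring containing a field, and let $\mathfrak p$ be a prime of height $h$. There is an $O/\mathfrak p$-module $M$ with $M\ne\mathfrak mM$ whose flat dimension over $O$ is at most $h$.
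\end{lemma}

\begin{proof}
By Hochster's theorem \cite[Theorem~8.4.2 and Corollary~8.5.3]{BH98}, there is an $O/\mathfrak p$-module $M\ne\mathfrak mM$ on which every system of parameters of $O/\mathfrak p$ is a regular sequence. Its flat dimension $i$ over $O$ is finite. Choose a prime $\mathfrak q$ with $\Tor_i^O(O/\mathfrak q,M)\ne0$.

Since $\Tor_i^O(-,M)$ is left exact, $\Tor_i^O(k(\mathfrak q),M)\ne0$. In particular $\mathfrak q\supset\mathfrak p$. This Tor group is the $i$-th Koszul homology of $M_{\mathfrak q}$ on $\hgt\mathfrak q$ generators of $\mathfrak qO_{\mathfrak q}$. Now $\mathfrak q$ contains $\hgt\mathfrak q-h$ elements that are part of a system of parameters of $O/\mathfrak p$, and hence form a regular sequence on $M$. Therefore $i\le h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
Present $X$ as in the proof of Theorem~\ref{thB}. The ring $B=\cO_{\bX_\infty,\alpha}$ is the filtered colimit of the rings $\cO_{\bX_n,\alpha_n}$. So \eqref{eq:koszul} gives $\amp(\alpha)\le\liminf\ex(\alpha_n)$. It remains to show that $\amp(\alpha)\ge\ex(\alpha_n)$ for each $n$.

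Let $O=\cO_{\mathbb A^N_n,\alpha_n}$ and $l=(n+1)r$. Let $K$ be the Koszul complex of $O$ on the $l$ elements $D_jf_i$ with $j\le n$. Let $E$ be the Koszul complex of $\cO_{\mathbb A^N_\infty,\alpha}$ on the elements $D_jf_i$ with $j>n$. Then $B\simeq K\otimes_OE$.

By \eqref{eq:koszul}, the elements defining $K$ lie in a prime $\mathfrak p$ of height $h=l-\ex(\alpha_n)$. Take $M$ as in Lemma~\ref{l:bigCM}. The complex $K\otimes_OM$ has zero differential, so $M[l]$ is a direct summand of it. Hence $\pi_0(E\otimes_OM)$ is a direct summand of $\pi_l(B\otimes_OM)$. It is nonzero, because it surjects onto $k(\alpha)\otimes_{k(\alpha_n)}M/\mathfrak mM$. As $M$ has flat dimension at most $h$, we conclude that $l\le\amp(\alpha)+h$.
\end{proof}

\section{Growth of Betti numbers}\label{s:growth}

Here $R$ is an ordinary Noetherian local $k$-algebra with residue field $k$, which is not a complete intersection. Put $\rho=\rho_R$, so that $0<\rho<1$. We need two auxiliary estimates near the radius of convergence.

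The first is proved by a weighted form of the counting argument of F\'elix--Halperin--Thomas \cite{FHT82} and Avramov. It uses the following facts on minimal models, from \cite[\S\S7.1, 7.2, 8.2]{Avr98} and \cite[\S\S3--4]{Avr99}. To $R$ one associates a DG algebra $k[Y]$ with decomposable differential. It is exterior on the odd variables and polynomial on the even ones, and has a finite set $Y_i$ of variables in each degree $i\ge1$. Then:
\begin{itemize}
\item $P^R=(1+s)^{\embdim R}\prod_{i\text{ even}}(1+s^{i+1})^{\#Y_i}\prod_{i\text{ odd}}(1-s^{i+1})^{-\#Y_i}$;
\item there is $c\ge2$ such that, for every $N\ge2$, any product of $c$ homology classes of positive degree in $k[Y_{\ge N}]:=k[Y]/(Y_{<N})$ is zero.
\end{itemize}

\begin{proposition}\label{p:upper}
There are $C$ and $\kappa$ such that $P^R\le C(\rho-s)^{-\kappa}$ on $[0,\rho)$.
\end{proposition}

\begin{proof}
Put $\sigma(N)=\sum_{i=N}^{2N}\#Y_i\,\rho^i$. The product formula gives $\limsup\sigma(N)^{1/N}\le1$. We claim that $\sigma$ is bounded.

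Let $N\ge2$, and let $W$ be the set of variables of degree in $[N,2N]$. For degree reasons they are cycles in $k[Y_{\ge N}]$. So every monomial of length $c$ in $W$ is a boundary. Let $q\colon k[Y_{\ge N}]\to k[W]$ be the algebra map killing the other variables. By the Leibniz rule, these monomials lie in the ideal of $k[W]$ generated by the elements $q(\partial y)$ with $y\in Y_{\geq N}$.

The component of length $j$ of $q(\partial y)$ is zero unless $j\ge2$ and $jN+1\le|y|\le2jN+1$. We count dimensions in length $c$, giving degree $i$ the weight $\rho^i$. If $\sigma(N)\ge2c$, then \eqref{eq:elem} yields
\[
\frac{(\sigma(N)/2)^c}{c!}\le\rho^{-1}\sum_{j=2}^c\sigma(jN+1)\,\sigma(N)^{c-j}.
\]
Put $\epsilon=\rho/(2^c\,c!\,c)$, and suppose that $\epsilon\sigma(N)\ge2$. Then for some $j\in[2,c]$ the integer $N'=jN+1$ satisfies $\sigma(N')\ge\epsilon\sigma(N)^j$, and hence $\epsilon\sigma(N')\ge(\epsilon\sigma(N))^j$. Since $N'+1\le j(N+1)$,
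\[
(\epsilon\sigma(N'))^{1/(N'+1)}\ge(\epsilon\sigma(N))^{1/(N+1)}>1 .
\]
Iterating contradicts $\limsup\sigma(N)^{1/N}\le1$. This proves the claim.

Put $z=s/\rho$. The product formula now gives
\[
\log P^R\le C+C\sum_i\#Y_i\,s^i\le C+C\sum_{j\ge0}\sigma(2^j)z^{2^j}\le C+C\log\frac1{1-z}.\qedhere
\]
\end{proof}

The second estimate follows from a theorem of the recent preprint \cite{Exp26}, which bounds the $n$-th Betti number below by a constant multiple of $r^{-n}$. We include a proof of the weaker statement that we need. The use of tensor products of syzygies in it is related to an argument of Gerko \cite{Ger04}.

\begin{proposition}\label{p:lower}
Let $N$ be a finitely generated $R$-module of infinite projective dimension, and let $r$ be the radius of convergence of $P^R_N$. There is $\epsilon>0$ such that $P^R_N\ge\epsilon/(r-s)$ for all $s<r$ close to $r$.
\end{proposition}

\begin{proof}
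We have $\rho\le r\le1$. Let $K=K_R$. Let $a$ be the top degree of its homology and $c$ the total length. Put $N_0=N$, and let
\[
0\to N_{m+1}\xrightarrow{\ \iota_m\ }R^{b_m}\to N_m\to0
\]
be the syzygy sequences of a minimal resolution. For $i>a$ we have $\pi_i(K\otimes N_{m+1})\simeq\pi_{i+1}(K\otimes N_m)$. After replacing $N$ by a high syzygy, we may therefore assume that $\pi_i(K\otimes N)=0$ for $i>a$. Put
\[
\gamma_m=b_mr^m,\qquad \omega_m=\gamma_m+\dots+\gamma_{m+a+1}.
\]
It suffices to prove that $\inf\omega_m>0$. Suppose that $\inf\omega_m=0$.

\smallskip
\emph{Step 1. For every $D\geq1$ there are arbitrarily large $n$ such that $\gamma_{n'}\le2\gamma_n$ whenever $|n'-n|\le D$.}

Otherwise, from every $n\ge n_0$ we can move by at most $D$ and more than double $\gamma_n$. If some such walk never drops below $n_0$, then $\limsup\gamma_n^{1/n}\ge2^{1/D}$. If all of them do, then $\gamma_n=O(2^{-n/D})$. Both contradict $\limsup\gamma_n^{1/n}=1$.

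\smallskip
\emph{Step 2. If $\phi$ is a tensor product of $c$ of the maps $\iota_m$, then $K\otimes\phi=0$ in the derived category.}

By minimality, $k\otimes\iota_m=0$. Suppose that $E'\to E\to E''$ is an exact triangle and that $f,f'$ are maps with $E'\otimes f=0$ and $E''\otimes f'=0$. Then $E\otimes f'$ factors through the tensor product of $E'$ with the target of $f'$, so $E\otimes f\otimes f'=0$. Since $K$ is an iterated extension of $c$ shifts of $k$, the assertion follows.

\smallskip
\emph{Step 3.} Call a sequence of maps $\phi_\nu\colon M_\nu\to R^{h_\nu}$ a \emph{$j$-sequence} if each is a tensor product of $j$ of the maps $\iota_m$, and the complexes $H_\nu=K\otimes M_\nu$ satisfy the following as $\nu\to\infty$:
\begin{enumerate}
\item[(i)] $\pi_iH_\nu$ has length $O(h_\nu)$ for $i\le a$;
\item[(ii)] $\pi_iH_\nu$ and $\pi_i(H_\nu\otimes N)$ have length $o(h_\nu)$ for each $i>a$;
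\item[(iii)] the cokernel of $\pi_a(K\otimes\phi_\nu)$ has length $o(h_\nu)$.
\end{enumerate}
The identity of $R$ gives a $0$-sequence. By Step 2 and (iii), there is no $c$-sequence. We reach a contradiction by turning any $j$-sequence into a $(j+1)$-sequence.

For a connective complex $E$ with finitely generated homology, put
\[
\lambda_i(E)=\limsup_\nu\ \ell\big(\pi_i(H_\nu\otimes E)\big)/h_\nu .
\]
By (i) and (ii), $\lambda_i(E)$ is at most $\Gamma$ times the sum of the Betti numbers of $E$ in degrees $\le i$, where $\Gamma=\max_{q\le a}\lambda_q(R)$. For $i>a$, the syzygy sequences and (ii) give $\lambda_i(N_m)=0$ for all $m$. Using them again,
\[
\lambda_i(N_{u+1}\otimes N_v)=\lambda_{i+1}(N_u\otimes N_v)=\lambda_i(N_u\otimes N_{v+1})\qquad(i>a).
\]
Hence, for $i>a$ and $m\le n$,
\begin{equation}\label{eq:balance}
\lambda_i(N_{n+1}\otimes N)=\lambda_{a+1}(N_{n+i-a-m}\otimes N_m)\le\Gamma\sum_{u,v=0}^{a+1}b_{n+i-a-m+u}\,b_{m+v}.
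\end{equation}

Given an integer $\mu>a$, choose $m$ with $\omega_m\le1/\mu$. Then choose $n>m$ as in Step~1, with $D=m+\mu+a+1$. By this choice and \eqref{eq:balance}, there are constants $C_i$ independent of $\mu$ such that
\begin{equation}\label{eq:new}
\lambda_i(N_{n+1})\le C_ib_n\quad(i\le a),\qquad \lambda_i(N_{n+1}\otimes N)\le C_ib_n/\mu\quad(a<i\le\mu).
\end{equation}
Next consider the maps
\[
\pi_a(H_\nu\otimes N_{n+1})\to(\pi_aH_\nu)^{b_n}\to\pi_a(H_\nu\otimes N_n)\to(\pi_aH_\nu)^{b_{n-1}} .
\]
The composite of the last two is zero, since the maximal ideal kills $\pi_aH_\nu$. So the cokernel of the first embeds in the kernel of the last. That kernel is a quotient of $\pi_{a+1}(H_\nu\otimes N_{n-1})$, which has length $o(h_\nu)$. With (iii), this shows that for fixed $n$ the cokernel of $\pi_a(K\otimes\phi_\nu\otimes\iota_n)$ has length $o(h_\nu)$.

Finally, choose $\nu$ so large that this cokernel has length at most $h_\nu/\mu$, and that for all $i\le\mu$ the ratios defining $\lambda_i(N_{n+1})$ and $\lambda_i(N_{n+1}\otimes N)$ exceed these numbers by at most $1/\mu$. Put $\phi'_\mu=\phi_\nu\otimes\iota_n$, whose target has rank $h_\nu b_n$. By \eqref{eq:new} and the vanishing of $\lambda_i(N_{n+1})$ for $i>a$, the maps $\phi'_\mu$ form a $(j+1)$-sequence.
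\end{proof}

\section{Constant arcs}\label{s:constant}

For $x\in X$, let $x_n\in X_n$ denote the constant jet or arc at $x$.

\begin{theorem}\label{t:constant}
If $X$ is lci at $x$ and $\ex(x_n)=0$ for all finite $n$, then $\amp(x_\infty)=0$. In all other cases, $\amp(x_\infty)=\infty$.
\end{theorem}

\begin{proof}
By Remark~\ref{r:base}, we may assume that $k$ is algebraically closed and that $x$ is rational. We also assume that $X$ is affine.

Suppose first that $X$ is lci at $x$. Consider the scheme over $k[u]$ which parametrizes maps from $\Spec k[u][t]/(t^{n+1}(t-u)^{n+1})$ to $X$. It is of finite type. Its fiber at $u=0$ is $X_{2n+1}$, and its other closed fibers are $X_n\times X_n$. The constant map to $x$ is a section. Semicontinuity of fiber dimension along this section gives
\[
\ex(x_{2n+1})\ge2\ex(x_n).
\]
So the numbers $\ex(x_n)\ge0$ are either all zero or unbounded, and Theorem~\ref{thC} applies.

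Suppose now that $R=\cO_{X,x}$ is not a complete intersection, and that $\amp(x_\infty)$ is finite. Put $M_w=\bA_\infty(w)\otimes_AR$. An element of $A_\infty\otimes_AR$ that does not vanish at $x_\infty$ has a unit as its weight zero component. It is therefore a nonzerodivisor on every graded module. So $\pi_iM_w$ embeds in $\pi_i\cO_{\bX_\infty,x_\infty}$, and every $M_w$ is bounded. By Lemma~\ref{l:weights} these modules are finite. Lemma~\ref{l:basic}(2) and Proposition~\ref{p:upper} give
\begin{equation}\label{eq:Mw}
P^R_{M_w}\le C_w(\rho-s)^{-\kappa}\qquad\text{on }[0,\rho),
\end{equation}
where $\rho=\rho_R<1$ and $\kappa$ does not depend on $w$.

Let $V=\LL_{R/k}\otimes_Rk$ and $T=|V|=P^R_{M_1}$. By \eqref{eq:Mw}, $T$ converges on $[0,\rho)$. By \eqref{eq:quillen} and Lemma~\ref{l:susp}(2), for each $s_0<1$ we have $\log P^R\le CT$ on $[0,s_0]$. So the radius of convergence of $T$ is exactly $\rho$. Since $M_1$ is bounded, a tail of its minimal free resolution is the minimal resolution of a module. Proposition~\ref{p:lower} therefore gives $\epsilon>0$ with
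\begin{equation}\label{eq:T}
T\ge\epsilon/(\rho-s)\qquad\text{for $s<\rho$ close to $\rho$.}
\end{equation}

Choose a homogeneous basis $\{v\}$ of $\pi_*V$, so that $\Sym V=\bigotimes_v\Sym(kv)$. By Lemma~\ref{l:susp}(2), we have $|\Sym^l(kv)|\le Cs^{|v|}$ on $[0,\rho]$ for all $l\ge1$ and all $v$; this is trivial when $|v|=0$. Hence $|\Sym^lV|=O(T^l)$ as $s\to\rho$, for each $l$. On the other hand, \eqref{eq:elem} gives $|\Sym^wV|\ge(T/2)^w/w!$ for $s$ close to $\rho$. Now Lemma~\ref{l:weights} shows that
\[
P^R_{M_w}\ge\frac{(T/2)^w}{w!}-O(T^{w-1})\qquad\text{as }s\to\rho .
\]
For $w>\kappa$, this contradicts \eqref{eq:Mw} and \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
We use Lemma~\ref{l:theta} throughout. A connected lci scheme is equidimensional, and its excesses are nonnegative by \eqref{eq:koszul}. So (4) says that $X$ is lci and that all jets have excess zero. Thus (2) and (4) are equivalent by Theorem~\ref{thB}, and (4) implies (1) by Theorem~\ref{thC}. Clearly (1) implies (3).

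Assume (3). By Theorem~\ref{t:constant}, $X$ is lci and all constant jets have excess zero. Every irreducible component of $X_n$ is closed and stable under rescaling of $t$, so it contains a constant jet. This gives (4).
\end{proof}

\section{Log discrepancies}\label{s:discr}

Let $X$ be an lci variety of dimension $d$ over a perfect field. For $m\ge e$, let $Z^e_m\subset X_m$ be the set of truncations of arcs of order $e$ along $\Jac_X$. We recall two consequences of Newton's lemma \cite[Lemma~4.1]{DL99}, \cite[\S4]{EM09}.
\begin{itemize}
\item $Z^e_m$ is the image of the set of jets in $X_{m+e}$ of order $e$ along $\Jac_X$. The fibers of $X_{m+e}\to X_m$ over $Z^e_m$ are affine spaces of dimension $e(d+1)$.
\item The fibers of $Z^e_{m+1}\to Z^e_m$ have dimension $d$.
\end{itemize}
For $\gamma\in X_m$ put $\cod(\gamma)=(m+1)d-\dim\overline{\{\gamma\}}$. Theorem~C of \cite{dFD20} states that $\embdim(\cO_{X_\infty,\beta})=\lim_m\cod(\beta_m)$ for every $\beta\in X_\infty$.

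\begin{proof}[Proof of Theorem~\ref{thD}]
Let $e_0=\ord_\alpha(\Jac_X)$, which is finite. Suppose that $\beta$ specializes to $\alpha$, and let $e=\ord_\beta(\Jac_X)\le e_0$. For $m\geq e$, the fiber of $X_{m+e}$ over $\beta_m$ is irreducible and its closure contains $\alpha_{m+e}$. So $\ex(\alpha_{m+e})\ge e-\cod(\beta_m)$. By Theorem~\ref{thC},
\[
\amp(\alpha)\ge e-\embdim(\cO_{X_\infty,\beta}).
\]

For the converse, let $c_m(e)$ be the least value of $\cod$ on the points of $Z^e_m$ that specialize to $\alpha_m$, or $\infty$ if there are none. Truncation $Z^e_{m+1}\to Z^e_m$ does not increase $\cod$, so $c_m(e)$ is nondecreasing in $m$. Let $c(e)$ be its limit.

For $n\ge2e_0$, the generic point of a component of $X_n$ through $\alpha_n$ has some order $e\le e_0$ along $\Jac_X$. It maps to a point of $Z^e_{n-e}$ specializing to $\alpha_{n-e}$. Hence
\[
\ex(\alpha_n)\le\max_{e\le e_0}\big(e-c_{n-e}(e)\big).
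\]
By Theorem~\ref{thC}, there is $e\le e_0$ with $\amp(\alpha)\le e-c(e)$. In particular $c(e)$ is finite.

The points at which $c_m(e)$ is attained are generic points of the constructible set $Z^e_m$, so there are finitely many. Once $c_m(e)=c(e)$, these nonempty finite sets form an inverse system under truncation. A point of the inverse limit is an arc $\beta$ specializing to $\alpha$, with $\ord_\beta(\Jac_X)=e$ and $\embdim(\cO_{X_\infty,\beta})=c(e)$.
\end{proof}

\begin{remark}
Suppose that $X$ is normal, and let $\beta$ be the maximal divisorial arc of $q\ord_E$. By \cite[Theorem~F]{dFD20}, the embedding dimension at $\beta$ is $q(\widehat k_E(X)+1)$, where $\widehat k_E(X)$ is the Mather discrepancy. On an lci variety, $\widehat k_E(X)-\ord_E(\Jac_X)$ is the usual discrepancy $k_E(X)$. So $\beta$ contributes $-q(k_E(X)+1)$ to the maximum in Theorem~\ref{thD}.
\end{remark}

\begin{example}
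Let $X\subset\mathbb A^N_{\mathbb C}$, with $N\ge3$, be the cone over a smooth hypersurface of degree $b\ge2$. The arcs of finite order $q$ at the vertex form an irreducible set. They have order $q(b-1)$ along $\Jac_X$, and the embedding dimension at the generic one is $q(N-1)$. By Theorem~\ref{thD}, each of them has amplitude $q\max\{0,b-N\}$. Thus every finite amplitude occurs at some arc, although by Theorem~\ref{t:constant} only $0$ and $\infty$ occur at constant arcs.
\end{example}

\begin{thebibliography}{DMO26}

\bibitem[Ani82]{Ani82} D. J. Anick, \emph{The smallest singularity of a Hilbert series}, Math. Scand. \textbf{51} (1982), 35--44.

\bibitem[Avr98]{Avr98} L. L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem[Avr99]{Avr99} L. L. Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. \textbf{150} (1999), 455--487.

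\bibitem[BH98]{BH98} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[dFD20]{dFD20} T. de Fernex and R. Docampo, \emph{Differentials on the arc space}, Duke Math. J. \textbf{169} (2020), 353--396.

\bibitem[DL99]{DL99} J. Denef and F. Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[DMO26]{DMO26} R. Docampo, L. E. Miller and C. E. Overton-Walker, \emph{Derived jet and arc spaces}, arXiv:2604.08429 (2026).

\bibitem[EM04]{EM04} L. Ein and M. Musta\c t\u a, \emph{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[EM09]{EM09} L. Ein and M. Musta\c t\u a, \emph{Jet schemes and singularities}, Algebraic geometry (Seattle 2005), Proc. Sympos. Pure Math. 80, Part 2, Amer. Math. Soc., 2009, 505--546.

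\bibitem[Exp26]{Exp26} \emph{Exponential growth of Bass numbers over local rings}, preprint, arXiv:2612.28548 (2026).

\bibitem[FH82]{FH82} Y. F\'elix and S. Halperin, \emph{Rational L.-S. category and its applications}, Trans. Amer. Math. Soc. \textbf{273} (1982), 1--38.

\bibitem[FHT82]{FHT82} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{The homotopy Lie algebra for finite complexes}, Publ. Math. IH\'ES \textbf{56} (1982), 179--202.

\bibitem[Ger04]{Ger04} A. Gerko, \emph{On the structure of the set of semidualizing complexes}, Illinois J. Math. \textbf{48} (2004), 965--976.

\bibitem[Lur18]{Lur18} J. Lurie, \emph{Spectral algebraic geometry}, manuscript, 2018.

\bibitem[MM65]{MM65} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[Mus01]{Mus01} M. Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001), 397--424.

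\bibitem[Nas95]{Nas95} J. F. Nash, \emph{Arc structure of singularities}, Duke Math. J. \textbf{81} (1995), 31--38.

\end{thebibliography}

\end{document}
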